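\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\N}{{\mathcal N}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{Sharp estimates for the speed of pushed wavefronts in the Belousov-Zhabotinsky system with spatiotemporal interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Has\'ik, Kopfov\'a, N\'ab\v{e}lkov\'a, Trofymchuk and Trofimchuk showed that the minimal speed $c_*$ in the non-local Belousov-Zhabotinsky system tends to $2$ when either the parameter $b$ or the spatial shift $a$ of the kernel $K$ tends to infinity. We find the rate of this convergence. If the tail of $K$ is $o(t^{-2})$, then $2-c_*\sim\pi^2/(a+\ln b)^2$. For an inverse-square tail, $\pi$ is replaced by a zero of a Bessel function, and heavier power tails impose their own rate. Under a third moment condition, we determine $2\pi/\sqrt{4-c_*^2}$ up to $o(1)$. We also show that the largest $b$ admitting a given speed is determined, within a factor independent of $K$, by a scalar linear equation. The asymptotic formulas hold in the degenerate and bistable cases as well.
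\end{abstract}
\begin{keyword} pushed wavefront, minimal speed, nonlocal delay, Brunet-Derrida correction, Belousov-Zhabotinsky reaction\\
{\it 2020 Mathematics Subject Classification}: 35C07, 35K57, 34K10
\end{keyword}
\end{frontmatter}

\section{The critical speed in the Belousov-Zhabotinsky system}

\subsection{Introduction}
The subject of this paper is the speed of fronts in the system
\begin{equation}\label{pde}
u_t=u_{xx}+u\,(1-u-rK*v),\qquad v_t=v_{xx}-buv,\qquad x\in\R,
\end{equation}
a non-local version of Murray's model \cite{Mur} for the Belousov-Zhabotinsky (BZ) reaction. Here $u$ and $v$ measure the bromous acid and the bromide, $r,b>0$, and $(K*v)(t,x)=\int v(t-s,x-y)\,dK(s,y)$. The kernel $K$ is an arbitrary Borel probability measure on $[0,\infty)\times\R$, so the local and the delayed models are included. The system is monostable if $r\le1$ and bistable if $r>1$ \cite{TPTa}. We write $K_a$ for the image of $K$ under the shift $y\mapsto y-a$. For densities, this means $K_a(s,y)=K(s,y+a)$.

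By a wavefront we mean a solution $(u,v)=(\phi,\theta)(x+ct)$ whose profiles satisfy
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\phi''-c\phi'+\phi\,(1-\phi-V)=0,\qquad V:=rK\star_c\theta,\\
\theta''-c\theta'-b\phi\theta=0,\\
\phi'>0>\theta',\quad (\phi,\theta)(-\infty)=(0,1),\quad(\phi,\theta)(+\infty)=(1,0),
\end{array}\right.
\end{equation}
where $(K\star_c\theta)(t)=\int\theta(t-cs-y)\,dK$. For kernels with a density, monotonicity is automatic by \cite[Theorem 1]{HKNTT}. Throughout, $\psi=1-\theta$ and $c_r=2\sqrt{(1-r)_+}$.

For a discrete delay and $r\le1$, the existence of a minimal speed $c_*$ was proved in \cite{TPTb}. Upper bounds were given in \cite{TPTa}; for the local model they yield $2-c_*\ge(1+o(1))/b$ as $b\to\infty$. Our starting point is the work \cite{HKNTT} of Has\'ik {\it et al.} For $r<1$ and integrable kernels, they obtained a minimal speed $c_*(r,b,K)\in[c_r,2]$ and proved \cite[Theorem 8]{HKNTT} that
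\begin{equation}\label{old}
\lim_{a\to+\infty}c_*(r,b,K_a)=2,\qquad \lim_{b\to+\infty}c_*(r,b,K)=2,
\end{equation}
the second limit for continuous $K$. Thus the slowest front is eventually pushed ($c_*>c_r$) rather than pulled ($c_*=c_r$). The proof is by compactness and gives no rate. Later, Yue and Ou \cite{YO} obtained further criteria for speed selection, as well as existence and uniqueness of bistable fronts with non-local delay. For bistable fronts in the local and delayed models, see \cite{Ka,HKNT}. We are not aware of an earlier determination of the rate in (\ref{old}), even for the local model. The following subsections state our results on this question.

\subsection{Steep wavefronts and the minimal speed}
Call a wavefront {\it steep} if $\phi'/\phi$ has a limit greater than $c/2$ at $-\infty$.

\begin{thm}\label{T1}
Let $r\in(0,1]$. For each $b>0$ there is $c_*=c_*(r,b,K)\in[c_r,2)$, $c_*>0$, such that (\ref{sys}) is solvable if and only if $c\ge c_*$. For each $c\in(c_r,2)$ there is $b_*(c)\in(0,\infty)$ such that (\ref{sys}) is solvable if and only if $b\le b_*(c)$. All wavefronts with $c=c_*>c_r$, or with $b=b_*(c)$, are steep.

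If $r>1$, then every wavefront is steep and has speed $c\in(0,2)$.
\end{thm}

This theorem is preparatory. It overlaps with \cite{HKNTT,TPTa,TPTb,YO}, and the fast decay of pushed fronts is a familiar principle \cite{MO,WXZ}. We prove it in Section \ref{S2} because we need it without any restriction on $K$.

We do not address existence for $r>1$. In that case $c_*(r,b,K)$ denotes the speed of any wavefront, and our statements concern the parameters for which one exists. For a discrete delay, these are all $b>0$ \cite[Theorem 1.1]{HKNT}.

\subsection{Pulled and pushed wavefronts: reduction to a linear equation}
For $c\in(0,2]$ put
$$
\omega=\sqrt{1-c^2/4},\qquad F_c(t)=K\{(s,y):cs+y>t\}.
$$
If $c\in(c_r,2)$, then $0<\omega^2<r$. Hence the equation
\begin{equation}\label{lin}
z''=(rF_c(t)-\omega^2)\,z
\end{equation}
has a solution, unique up to a factor, that vanishes at $-\infty$. Let $\zeta$ be its first zero, and set
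$$
B(c)=\max_{0\le t\le\zeta}e^{ct/2}\,\frac{z(t)}{z(0)}\quad\mbox{if }\zeta>0,\qquad B(c)=1\quad\mbox{if }\zeta\le0 .
$$

\begin{thm}\label{T2}
For all $r,c_0>0$ there is $C=C(r,c_0)$ such that, for every kernel $K$ and every steep wavefront with speed $c\ge c_0$,
$$
C^{-1}B(c)\le\max\{1,b\}\le C\,B(c).
$$
\end{thm}
The proof is given in Section \ref{S3}. For $r<1$, the minimal front is pulled exactly when $b\le b_\star:=\inf_{c\in(c_r,2)}b_*(c)$. Taking $c_0=c_r$, we therefore obtain

\begin{cor}\label{C3}
Let $r\in(0,1)$. With a constant $C$ depending only on $r$, we have
$$
\frac1C\le\frac{\max\{1,b_*(c)\}}{B(c)}\le C\quad\mbox{for all }c\in(c_r,2),\qquad
\frac1C\le\frac{\max\{1,b_\star\}}{\inf_cB(c)}\le C.
$$
\end{cor}

\begin{example}\rm
For $(K*v)(t,x)=v(t-\tau,x)$, equation (\ref{lin}) is piecewise constant and
$$
B(c)=\sqrt r\,\exp\Big\{c\tau\Big(\frac c2+\sqrt{r-\omega^2}\Big)+\frac{c}{2\omega}\Big(\pi-\arcsin\omega-\arcsin\frac{\omega}{\sqrt r}\Big)\Big\}.
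$$
So for $r<1$ the minimal front is pushed when $b>C(r)e^{2(1-r)\tau}$. By \cite{TPTa}, it is pulled when $b\le r^{-1}(1-r)e^{2(1-r)\tau}$. That condition is therefore optimal up to a factor independent of the delay.
\end{example}

\subsection{Asymptotics of the critical speed}
Fix $r>0$, $b_0>0$ and $K$. For $a\ge0$ and $b\ge b_0$ we write
$$
c_*=c_*(r,b,K_a),\quad L=a+\ln b,\quad \ell=\frac{2\pi}{\sqrt{4-c_*^2}},\quad F=F_2,\quad \bar s=\int s\,dK .
$$
Let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$.

\begin{thm}\label{T5}
As $L\to\infty$ we have $c_*\to2$, and the following hold.
\begin{itemize}
\item[(i)] If $t^2F(t)\to0$ as $t\to+\infty$, then $2-c_*\sim\pi^2/L^2$. Conversely, if $\bar s<\infty$ and $2-c_*\sim\pi^2/L^2$ along a sequence, then $L^2F(L)\to0$ along it.
\item[(ii)] If $\bar s<\infty$ and $t^2F(t)\to\gamma\in(0,\infty)$, then $2-c_*\sim j_\nu^2/L^2$ with $\nu=\sqrt{1/4+r\gamma}$.
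\item[(iii)] If $\bar s<\infty$ and $F$ is regularly varying at $+\infty$ with index in $(-2,0]$, then $2-c_*\sim rF(L)$.
\end{itemize}
\end{thm}

To explain (i), note that $w=e^{-ct/2}\phi$ solves $w''=(V+\phi-\omega^2)w$. Both $V$ and $\phi$ are small on an interval of length about $L$. There $w$ is close to one arch of a sine, whose length is $\ell=\pi/\omega$. This picture is due to Brunet and Derrida \cite{BD}, who studied the scalar KPP-Fisher equation with a cut-off; see \cite{DPK,BDL} for proofs in that setting. Chen and Dallaston \cite{CD} derived the same law and its next term, by matched asymptotics, for a local model of tumour invasion with one non-diffusing component. Parts (ii) and (iii) show that non-local interaction can break this law.

The next term depends on the model. Let $\U$ be the set of positive, continuous, non-decreasing functions on $\R$ that are integrable at $-\infty$. For $U\in\U$, let $\T_cU$ be the solution of
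\begin{equation}\label{bvp}
\theta''-c\theta'=U\theta,\qquad\theta(-\infty)=1,\quad\theta(+\infty)=0
\end{equation}
(see the Appendix). Assume that
\begin{equation}\label{mom}
\int_0^\infty t^2F(t)\,dt<\infty,\qquad\mbox{that is,}\quad\int(2s+y)_+^3\,dK<\infty .
\end{equation}
For $\Theta\in\T_2\,\U$, we define a function $z_\Theta$ and a number $\sigma[\Theta]$ by
\begin{equation}\label{sig}
z_\Theta''=r(K\star_2\Theta)z_\Theta,\quad z_\Theta(-\infty)=0,\quad z_\Theta(t)=t-\sigma[\Theta]+o(1),\ \ t\to+\infty .
\end{equation}
Finally, recall that $\Phi''-2\Phi'+\Phi(1-\Phi)=0$ has an increasing front from $0$ to $1$, unique up to translation, with $\Phi(t)=(A|t|+A'+o(1))e^t$ at $-\infty$ and $A>0$ (see e.g.\ \cite{Br}). We fix the translation by $A'=0$. Then $A$ is an absolute constant.

\begin{thm}\label{T6}
Assume (\ref{mom}).
\begin{itemize}
\item[(i)] If $b$ is fixed and $a\to\infty$, then $\ell=a-\sigma[\T_2(b\Phi)]+o(1)$.
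\item[(ii)] The equation $\Theta=\T_2(e^tz_\Theta)$ has exactly one solution $\Theta_*$. If $a=0$ and $b\to\infty$, then $\ell=\ln b+\ell_0+o(1)$, where $\ell_0=\ln A-\sigma[\Theta_*]$. Equivalently,
$$
c_*=2-\frac{\pi^2}{\ln^2b}+\frac{2\pi^2\ell_0}{\ln^3b}+o\Big(\frac1{\ln^3b}\Big).
$$
\item[(iii)] If $a\to\infty$ and $b\to\infty$, at arbitrary rates, then
$$
\ell=L+\ln\Big(\frac L\pi\sin\frac{\pi a}{L}\Big)+\ln A-\sigma[\T_2(e^t)]+o(1).
$$
\end{itemize}
Condition (\ref{mom}) is sharp: if it fails, then $|\ell-a|\to\infty$ in the regime (i).
\end{thm}

By (iii), the two mechanisms found in \cite{HKNTT} reinforce each other: together they add $\ln\min\{a,\ln b\}+O(1)$ to the sum $a+\ln b$. Condition (\ref{mom}) holds for the local model, for discrete delays, and for the weak and strong delay kernels of \cite[Example 7]{HKNTT}. Theorems \ref{T5} and \ref{T6} are proved in Sections \ref{S4} and \ref{S5}.

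\section{The minimal speed: Proof of Theorem \ref{T1}}\label{S2}
Integration of the second equation in (\ref{sys}) gives $c=b\int_\R\phi\theta$. Thus $c>0$, $\phi\in\U$ and $\theta=\T_c(b\phi)$. The properties of $\T_c$ that we use are collected in Lemma \ref{LA}.

\medskip\noindent(a) {\sf The Riccati equation.}

\noindent As in \cite{TPTa}, we use $p=\phi'/\phi>0$. The function $\rho=p-c/2$ satisfies
\begin{equation}\label{ric}
\rho'=V+\phi-(1-c^2/4)-\rho^2 .
\end{equation}
We have $\rho\le\sqrt{r+c^2/4}$, since otherwise $\rho$ would blow up in backward time. In particular, $p\le\mu:=1+\sqrt{1+r}$ if $c\le2$.

Near $-\infty$, any level $x$ with $x^2\ne r-1+c^2/4$ can be crossed by $\rho$ in one direction only. Hence $\rho(-\infty)$ exists, and $\rho(-\infty)^2=r-1+c^2/4$. This gives $c\ge c_r$, and $\rho(-\infty)\ne0$ when $c>c_r$. If $r>1$, the bound $\rho>-c/2$ forces $\rho(-\infty)>0$, so the front is steep.

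For a steep front, $\rho$ has a first zero $t_0$ because $\phi$ is bounded. There $\rho'\le0$, whence
\begin{equation}\label{t0}
1-c^2/4\ge V(t_0)+\phi(t_0)>0 .
\end{equation}
So steep fronts have $c_r<c<2$. This settles the case $r>1$.

\medskip\noindent(b) {\sf For any $r>0$, fronts for $(b,K_a)$ with $a\ge0$ and $c\le2$ satisfy $c\to2$ as $b(1+a)/c\to\infty$.}

\noindent Normalise $\phi(0)=\epsilon\in(0,1)$, so that $\phi(t)\ge\epsilon\min\{1,e^{\mu t}\}$. By Lemma \ref{LA}(c),
$$\theta(t+a)\le\frac{c}{b(1+a)\phi(t-1)}\to0\quad\mbox{for each }t .$$
Hence $V(t)\le r\int\theta(t+a-2s-y)\,dK\to0$. Since $e^{-ct/2}\phi$ has no zeros on $[-T,0]$, Sturm's theorem gives $\omega^2\le V(-T)+\epsilon+\pi^2/T^2$. As $\epsilon$ and $T$ are arbitrary, $\omega\to0$.

\medskip\noindent(c) {\sf An upper solution yields a wavefront.}

\noindent In the rest of this section $r\le1$. Write $V[\phi]=rK\star_c\T_c(b\phi)$. We call $\bar\phi\in\U$ an upper solution for $(b,c)$ if $\bar\phi\le1$ and
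$$
\bar\phi''-c\bar\phi'+\bar\phi\,(1-\bar\phi-V[\bar\phi])\le0
$$
in the sense of distributions. Let $G>0$ be the Green function of $-d^2/dt^2+c\,d/dt+2$, and set
$$\N\phi=G*\big(\phi\,(3-\phi-V[\phi])\big).$$
On $\{\phi\in\U:\phi\le1\}$, this operator preserves order, and its values are non-decreasing and uniformly Lipschitz. Moreover, $\N\bar\phi\le\bar\phi$.

We use a variant of Weinberger's recursion \cite{W}. Put $\chi_n=\min\{\bar\phi,1/n\}$. The iterates of $\bar\phi$ under $\phi\mapsto\max\{\chi_n,\N\phi\}$ decrease. By Lemma \ref{LA}(d), their limit $\phi_n\in\U$ is a fixed point, so $0\le\phi_n-\N\phi_n\le1/n$. Thus $f=\N\phi_n$ satisfies $-f''+cf'\ge\phi_n(1-\phi_n-V[\phi_n])$. Let $I(t)=\int_{-\infty}^t\phi_n$. Integrating, and using $f'\ge0$ and $f\le\phi_n$, we get
$$
\int_{-\infty}^t\phi_n\,(1-V[\phi_n])\le\phi_n(t)\,(c+I(t)).
$$
On the other hand, Lemma \ref{LA}(c) applied to $\psi_n=1-\T_c(b\phi_n)$ gives
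$$
1-V[\phi_n]\ge K\star_c\psi_n\ge\kappa\psi_n\ge\frac{\kappa bI}{c+bI},\qquad\kappa:=\int\min\{1,e^{-c(cs+y)}\}\,dK>0 .
$$
Hence $I'=\phi_n\ge\delta I^2$ wherever $I\le1$, with $\delta=\kappa b/(2(c+b)(c+1))$. Translate $\phi_n$ so that $I(0)=1$. Then
$$\phi_n(0)\ge\delta,\qquad I(t)\le(1+\delta|t|)^{-1}\quad\mbox{for }t\le0 .$$

A subsequence of $\phi_n$ converges locally uniformly to some $\phi$. This limit is positive because $\phi_n\ge G*\phi_n$. By Lemma \ref{LA}(d), $\phi=\N\phi$. It follows that $\phi(+\infty)=1$ and $\phi'>0$, so $(\phi,\T_c(b\phi))$ is a wavefront.

The same compactness argument applies to a sequence of wavefronts with convergent parameters. Therefore the set $\mathcal A$ of pairs $(b,c)$ for which (\ref{sys}) is solvable is closed in $(0,\infty)^2$.

\medskip\noindent(d) {\sf The shape of $\mathcal A$.}

\noindent By Lemma \ref{LA}(a) and since $s\ge0$, a front for $(b,c)$ is an upper solution for every $(\tilde b,\tilde c)$ with $\tilde b\le b$ and $\tilde c\ge c$. Next, $\bar\phi=\min\{1,e^{ct/2}\}$ is an upper solution provided $V[\bar\phi](0)\ge\omega^2$. This always holds for $c=2$. It also holds for $c\in(c_r,2)$ and small $b$, because $V[\bar\phi](0)\to r$ as $b\to0$ by Lemma \ref{LA}(c). Together with (a)--(c), this gives $c_*\in[c_r,2]$ and $b_*(c)>0$ with the stated solvability properties. Step (b) shows that $c_*>0$ and $b_*(c)<\infty$.

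\medskip\noindent(e) {\sf If a front with $c\le2$ has $\rho(-\infty)<0$, then $(b,c)$ is interior to $\mathcal A$.}

\noindent Since $\phi\in\U$, we have $t\phi(t)\to0$ at $-\infty$. After a translation, $\rho\le-\delta$ and $(1+|t|)\phi\le\delta$ for $t\le0$, with some $\delta>0$. Put $\mathcal Lh=h''+2\rho h'-\phi h$. Let $g(t)=1-4t$ for $t\le0$ and $g(t)=e^{-4t}$ for $t\ge0$. As $\rho\le\sqrt2$, we have $\mathcal Lg\ge0$. Define
$$
h(t)=N+3\delta^{-1}\min\{t,0\}-Mg(t),\qquad N=3/\phi(0),
$$
with $M>0$ so large that $h\le0$ wherever $\theta\ge1/N$. Then $h$ is increasing and Lipschitz, $h'$ jumps downwards at $0$, and
$$h\theta\le1,\qquad \mathcal Lh\le-3\quad\mbox{for }t\ne0 .$$

Fix $\epsilon>0$ with $\epsilon h'^2\le1$, and set $\tilde\phi=\phi e^{\epsilon h}$, $\bar\phi=\min\{1,\tilde\phi\}$. Then $\bar\phi-\phi\le\epsilon h\bar\phi$. Hence $\vartheta=\theta-\epsilon$ satisfies
$$
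\vartheta''-c\vartheta'-b\bar\phi\vartheta=b\big(\epsilon\bar\phi-(\bar\phi-\phi)\theta\big)\ge0,
$$
and Lemma \ref{LA}(a) gives $V[\bar\phi]\ge V-\epsilon$. Let $\tilde V$ be $V[\bar\phi]$ computed with parameters $(\tilde b,\tilde c)$. For $t\neq0$,
$$
\frac{\tilde\phi''-\tilde c\tilde\phi'}{\tilde\phi}+1-\tilde\phi-\tilde V\le\epsilon\mathcal Lh+\epsilon^2h'^2+V-\tilde V+(c-\tilde c)(p+\epsilon h').
$$
At $(\tilde b,\tilde c)=(b,c)$, the right side is at most $-\epsilon$. By Lemma \ref{LA}(d), it stays negative on $\R\setminus\{0\}$ for all nearby parameters. For these, $\bar\phi$ is an upper solution, and (c) proves the claim.

Consequently, fronts at boundary points of $\mathcal A$ with $c_r<c\le2$ are steep. By (\ref{t0}), this also excludes $c_*=2$. \qed

\section{Proof of Theorem \ref{T2}}\label{S3}
In this section $0<\omega^2<r$, and differential inequalities are understood almost everywhere.

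Let $z>0$ solve $z''=(P-\omega^2)z$ on $(-\infty,t]$, with $z'/z$ having a positive limit at $-\infty$. Let $\varrho$ be bounded and locally Lipschitz there, with $\varrho'\le P+f-\omega^2-\varrho^2$ for a bounded $f$. Then $\big(z^2(\varrho-z'/z)\big)'\le fz^2$, and so
\begin{equation}\label{R}
\varrho(t)-\frac{z'(t)}{z(t)}\le\frac1{z^2(t)}\int_{-\infty}^tfz^2 .
\end{equation}

Now let $W$ be non-increasing, with $W(-\infty)=r$ and $W(+\infty)=0$. Let $z_W$ be the solution of $z''=(W-\omega^2)z$ that vanishes at $-\infty$ and is positive up to its first zero $\zeta_W$. On $(-\infty,\zeta_W)$ put $\rho_W=z_W'/z_W$. As in Section \ref{S2}(a), $\rho_W\le\sqrt r$. Applying (\ref{R}) to translates of $\rho_W$, we see that $\rho_W$ is non-increasing. Furthermore,
\begin{equation}\label{conv}
z_W'(t)\le0\ \Longrightarrow\ W\le\omega^2\mbox{ on }[t,\infty),\qquad\quad\rho_W(t)\ge-\frac1{\zeta_W-t}.
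\end{equation}
Indeed, $z_W$ is convex and increasing as long as $W>\omega^2$. Once $\rho_W<0$, we therefore have $\rho_W'\le-\rho_W^2$, which gives the second bound.

Set $q_W=(\rho_W+c/2)_+$ on $(-\infty,\zeta_W)$ and $q_W=0$ elsewhere. This is a Lipschitz non-increasing function with values in $[0,\mu]$. Put $\Lambda[W]=\int_0^\infty q_W$. Then $\ln B(c)=\Lambda[rF_c]$.

\begin{lem}\label{wall}
Let $\varrho$ be locally Lipschitz on $(-\infty,d]$, with $|\varrho|\le\mu$ and
$$\varrho'\le W+Me^{k(t-d)}-\omega^2-\varrho^2,\qquad M,k>0 .$$
Then $d\le\zeta_W+C$ and $\int_{-\infty}^d(\varrho+c/2-q_W)_+\le C$, where $C=C(r,M,k)$.
\end{lem}
\begin{proof}
Take $t_1$ with $\rho_W(t_1)=-k/4$. For $\tau\le t\le t_1$ we have $z_W^2(\tau)\le e^{k(t-\tau)/2}z_W^2(t)$. So (\ref{R}) gives
\begin{equation}\label{w1}
\varrho(t)-\rho_W(t)\le2Mk^{-1}e^{k(t-d)},\qquad t\le\min\{t_1,d\}.
\end{equation}
Suppose that $d-t_1$ exceeds a large constant depending on $M,k$. Then $\varrho(t_1)\le-k/8$. By (\ref{conv}), we also have $\varrho'\le k^2/128-\varrho^2$ on $[t_1,t_1+16/k]$. Hence $\varrho'\le-\varrho^2/2$ there, and $\varrho$ blows up within this interval, which is impossible. Thus $d\le t_1+C$. Both assertions follow from this and (\ref{w1}). \qed
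\end{proof}

In the rest of the section, constants depend only on $r$ and $c_0$. Put $\eta=c_0^2/64$ and $k=c_0/8$.

\begin{lem}\label{prof}
Consider a steep front with $c\ge c_0$, and define $d$ by $\phi(d)=\eta$. Then $p\ge k$ on $(-\infty,d]$, $\rho\ge\rho_V$ on $(-\infty,\zeta_V)$, and
$$
|d-\zeta_V|\le C,\qquad|\ln\phi(0)+\Lambda[V]|\le C .
$$
\end{lem}
\begin{proof}
We claim that $g=p+8\phi/c-c/4$ is positive. This is clear up to the point $t_0$ of (\ref{t0}). Beyond $t_0$ we have $V\le\omega^2$, so $p'\le\phi-(p-c/2)^2$. At any point where $g\le0$, it follows that
$$
g'\le\phi-(p-c/2)^2+(c/4-p)p\le\frac{c^2}{32}-\frac{c^2}{16}+\frac{c^2}{64}=-\frac{c^2}{64}.
$$
Such a point would force $g\to-\infty$, whereas $g>-c/4$. This proves the claim. Hence $p\ge k$ and $\phi\le\eta e^{k(t-d)}$ on $(-\infty,d]$.

Lemma \ref{wall} with $\varrho=\rho$ and $W=V$ now gives $d\le\zeta_V+C$ and $\int_{-\infty}^d(p-q_V)_+\le C$. Inequality (\ref{R}) with $z=e^{-ct/2}\phi$ gives $\rho_V\le\rho$, so $q_V\le p$. Since $\int_d^\infty p=-\ln\eta$, we conclude that $\int_\R|p-q_V|\le C$. This yields the estimate for $\ln\phi(0)=-\int_0^\infty p$.

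Finally, $q_V\ge c/4$ on $(-\infty,\zeta_V-4/c]$ by (\ref{conv}), while $\int_d^\infty q_V\le-\ln\eta$. Hence $\zeta_V\le d+C$. \qed
\end{proof}

Put $k_1=1+2\sqrt r$ and $\beta=k_1^2+2k_1$, and translate the front so that
\begin{equation}\label{norm}
\phi(0)=\min\{\eta,\beta/b\}.
\end{equation}
Then $d\ge0$, and $b\phi\le\beta e^{kt}$ for $t\le0$. Lemma \ref{LA}(c) with $t_1=t/2$ and Lemma \ref{prof} give
\begin{equation}\label{left}
\psi(t)\le Ce^{kt/2}\quad(t\in\R),\qquad \big|\ln\max\{1,b\}-\Lambda[V]\big|\le C .
\end{equation}
It remains to compare $V=r\,\psi'*F_c$ with $rF_c$. Write $q=q_{rF_c}$.

\medskip\noindent\underline{Step 1: $\Lambda[rF_c]\le\Lambda[V]+C$.}
Let $Z$ be the first zero of $q$. We may assume $Z>0$, as otherwise $\Lambda[rF_c]=0$. On $\R$,
$$q'\le rF_c+\mathbf 1_{(Z,\infty)}-\omega^2-(q-c/2)^2 .$$
Convolve this with the probability density $\psi'$. By Jensen's inequality, $\varrho=\psi'*q-c/2$ satisfies
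$$
\varrho'\le V+\psi(t-Z)-\omega^2-\varrho^2 .
$$
By (\ref{left}), Lemma \ref{wall} applies with $d=Z$ and gives $\int_0^Z\psi'*q\le\Lambda[V]+C$.

Since $q$ is non-increasing, $\int_0^Zq(t-x)\,dt\ge\Lambda[rF_c]-\mu\max\{-x,0\}$ for every $x$. Averaging over $x$ with weight $\psi'$, we obtain
$$\int_0^Z\psi'*q\ge\Lambda[rF_c]-\mu\int_{-\infty}^0\psi\ge\Lambda[rF_c]-C .$$
This proves the lower bound of Theorem \ref{T2}.

\medskip\noindent\underline{Step 2: $\Lambda[V]\le\Lambda[rF_c]+2\mu$ if $b\ge\beta/\eta$.}
Now $b\phi(0)=\beta$, so $\theta(t)\le e^{-k_1t}$ by Lemma \ref{LA}(b). Let $W=rF_c(\cdot-2)$ and $m=z_W^2$. Then $m'/m\le k_1-1$. For $t<\zeta_W$,
$$
\int_{-\infty}^t(V-W)m=r\int E(cs+y)\,dK,\quad E(x):=\int_{-\infty}^t\big(\theta(\tau-x)-\mathbf 1_{\{\tau<x+2\}}\big)m(\tau)\,d\tau .
$$
Clearly $E(x)\le0$ if $t\le x+2$. If $t>x+2$, we discard the negative contribution of $\tau<x+1$ and find
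$$
E(x)\le m(x+2)\big(e^{-2k_1}-e^{1-k_1}(1-e^{-k_1})\big)<0 .
$$
By (\ref{R}), $\rho_V\le\rho_W$ on their common domain. Thus $q_V\le q(\cdot-2)$, which proves the claim.

This gives the upper bound of Theorem \ref{T2} for $b\ge\beta/\eta$. For smaller $b$, that bound follows from $B\ge1$. \qed

\section{Proof of Theorem \ref{T5}}\label{S4}
We work along a sequence with $L\to\infty$, omit its index, and pass to subsequences when needed. Constants may depend on $r$, $b_0$ and $K$.

By Section \ref{S2}(b), $c=c_*\to2$. So $2-c\sim\omega^2$, and the fronts are eventually steep. We use Section \ref{S3} with $c_0=1$, the kernel $K_a$ and the normalisation (\ref{norm}). Put
$$W=V(\cdot-a)=rK\star_c\theta,\qquad\zeta=\zeta_W .$$
Lemma \ref{prof} and (\ref{left}) become
\begin{equation}\label{zL}
\zeta=a+d+O(1),\qquad\ln b=\int_a^\infty q_W+O(1).
\end{equation}

\medskip\noindent(a) {\sf Bounds for $W$.}

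\noindent Since $b\ge b_0$, Lemma \ref{LA}(b) gives $\theta(t)\le e^{-k_0t}$ with a fixed $k_0>0$. Also $F_c\le F$. For $t>0$ and $\epsilon\in(0,1)$, it follows that
\begin{equation}\label{W}
r\theta(-\epsilon t)F_c((1+\epsilon)t)\le W(t)\le rF((1-\epsilon)t)+re^{-k_0\epsilon t}.
\end{equation}
By (\ref{left}), $\theta(-\epsilon t)\to1$ as $t\to\infty$, uniformly along the sequence. If $\bar s<\infty$, Markov's inequality and $2-c\le2\omega^2$ give
\begin{equation}\label{Mk}
F_c((1+\epsilon)t)\ge F((1+2\epsilon)t)-\frac{2\omega^2\bar s}{\epsilon t}.
\end{equation}
Next, $W(-T_0)\ge r\theta(-T_0/2)F_1(-T_0/2)\ge r/2$ for a fixed large $T_0$. Since $\rho_W'\le0$ means $\rho_W^2\ge W-\omega^2$, we eventually have
\begin{equation}\label{start}
\rho_W\ge\sqrt r/2\quad\mbox{on }(-\infty,-T_0].
\end{equation}

\medskip\noindent(b) {\sf The Pr\"ufer variable.}

\noindent If $\varrho'=P-\omega^2-\varrho^2$, write $\varrho=\omega\cot\omega\xi$ with $0<\xi<\ell=\pi/\omega$. Then
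\begin{equation}\label{pr}
\xi'=1-PS^2,\qquad S:=\omega^{-1}\sin\omega\xi=(\varrho^2+\omega^2)^{-1/2}.
\end{equation}
In this section we take $\varrho=\rho_W$. Then $\xi(-T_0)\le2/\sqrt r$ and $\xi(\zeta-)=\ell$. Hence
\begin{equation}\label{ph}
\xi(t)\le t+C\ \mbox{ on }[-T_0,\zeta),\qquad\zeta-\ell=\int_{-T_0}^\zeta WS^2+O(1).
\end{equation}
In particular, $\zeta\to\infty$ and $\liminf\omega\zeta\ge\pi$.

\medskip\noindent(c) {\sf Proof that $\zeta\sim L$.}

\noindent Fix a large $T$. If $\rho_W(T)>0$, we integrate $\rho_W^2\le W-\rho_W'$ over $[T/2,T]$ and get
$$\rho_W^2(T)\le W(T/2)+2\sqrt r/T .$$
By (\ref{conv}), $\rho_W(\zeta-T)\ge-1/T$. In view of (\ref{W}) and monotonicity, $|\rho_W|$ is uniformly small on $[T,\zeta-T]$ when $T$ is large. Since $0\le a\le\zeta+C$ and $c\to2$, the integral in (\ref{zL}) equals $\zeta-a+o(\zeta)$. Thus $L\sim\zeta$.

\medskip\noindent(d) {\sf Heavy tails.}

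\noindent By (\ref{conv}) and Sturm's theorem on $((1-\epsilon)\zeta,\zeta)$,
\begin{equation}\label{st}
W(\zeta)\le\omega^2\le W((1-\epsilon)\zeta)+\pi^2/(\epsilon\zeta)^2 .
\end{equation}
In case (iii), $\zeta^{-2}=o(F(\zeta))$. So (\ref{W}), (\ref{Mk}) and (\ref{st}) give
$$(r-o(1))F((1+2\epsilon)\zeta)\le\omega^2\le(r+o(1))F((1-\epsilon)^2\zeta).$$
Since $\epsilon$ is arbitrary, regular variation and (c) yield $\omega^2\sim rF(L)$.

\medskip\noindent(e) {\sf The case $t^2F(t)\to\gamma\in[0,\infty)$.}

\noindent By (\ref{W}) and (\ref{st}), $\omega\zeta$ is bounded. We may assume $\omega\zeta\to j\ge\pi$. By (\ref{W}), and also (\ref{Mk}) if $\gamma>0$, we have $\zeta^2W(\zeta x)\to r\gamma/x^2$ locally uniformly on $(0,1]$. Hence suitable multiples of $z_W(\zeta x)$ converge in $C^1_{loc}(0,1]$ to the solution of
$$
Y''=(r\gamma x^{-2}-j^2)Y,\qquad Y(1)=0,\quad Y'(1)=-1,
$$
and $Y>0$ on $(0,1)$. By (\ref{ph}), $Y'/Y\ge j\cot jx$ for $0<x<\pi/j$, so $Y(0+)=0$. Since $\nu=\sqrt{1/4+r\gamma}\ge1/2$, this forces $Y$ to be a multiple of $\sqrt xJ_\nu(jx)$. Therefore $j=j_\nu$. As $j_{1/2}=\pi$, we have proved (ii) and the first half of (i).

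\medskip\noindent(f) {\sf The converse in (i).}

\noindent If $2-c\sim\pi^2/L^2$, then $\ell\sim\zeta$, and the integral in (\ref{ph}) is $o(\zeta)$. So $\xi(t)=t+o(\zeta)$ uniformly on $[0,\zeta)$, and eventually $S\ge\zeta/5$ on $[\zeta/4,\zeta/2]$. Using that integral again, we get $\zeta^3W(\zeta/2)=o(\zeta)$. Now (\ref{W}) and (\ref{Mk}) with $\epsilon=1/4$ give $F(L)\le F(3\zeta/4)=o(L^{-2})$. \qed

\section{The next term: Proof of Theorem \ref{T6}}\label{S5}
We first check that (\ref{sig}) makes sense under (\ref{mom}). As in (\ref{W}), $W_\Theta:=rK\star_2\Theta$ satisfies $\int_0^\infty t^2W_\Theta<\infty$. Let $z$ be the positive, convex solution of $z''=W_\Theta z$ that vanishes at $-\infty$. For $t\ge0$ we have $(\ln z')'\le(t+C)W_\Theta$, so we can normalise $z'(+\infty)=1$. Then $1-z'(t)=\int_t^\infty W_\Theta z$ is $o(1/t)$ and integrable at $+\infty$. This defines $z_\Theta$ and $\sigma[\Theta]$, and shows that
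\begin{equation}\label{zs}
\frac{z_\Theta(T)}{z_\Theta'(T)}=T-\sigma[\Theta]+o(1)\quad(T\to\infty),\qquad\sigma[\Theta(\cdot-h)]=\sigma[\Theta]+h .
\end{equation}
Similarly, $w_0=e^{-t}\Phi$ solves $w_0''=\Phi w_0$ and has $w_0'<0$. By our normalisation of $\Phi$,
\begin{equation}\label{w0}
w_0'(-\infty)=-A,\qquad-\frac{w_0(-T)}{w_0'(-T)}=T+o(1)\quad(T\to\infty).
\end{equation}

The next lemma is proved by sliding, in the spirit of \cite{BN}.

\begin{lem}\label{uniq}
The equation $\Theta=\T_2(e^tz_\Theta)$ has at most one solution.
\end{lem}
\begin{proof}
Let $\Theta_1,\Theta_2$ be solutions. Write $z_i=z_{\Theta_i}$, $W_i=W_{\Theta_i}$, $U_i=e^tz_i$ and $\rho_i=z_i'/z_i\in(0,\sqrt r]$. By Lemma \ref{LA}, $\Theta_1-\Theta_2\in L^1(\R)$, so $W_1-W_2\in L^1(\R)$. We have
$$(\rho_1-\rho_2)'=W_1-W_2-(\rho_1+\rho_2)(\rho_1-\rho_2),\qquad\rho_i(-\infty)=\sqrt r .$$
Hence $\rho_1-\rho_2$ is integrable at $-\infty$, and $z_2/z_1$ is bounded on $\R$. Since $U_1(\cdot+h)\ge e^hU_1$ for $h\ge0$, we get $U_1(\cdot+h)\ge U_2$ for some $h>0$.

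For any such $h$, Lemma \ref{LA}(a) gives $W_1(\cdot+h)\le W_2$. By (\ref{R}) with $\omega=0$, the ratio $z_1(\cdot+h)/z_2$ is non-increasing. Its limit at $+\infty$ is $1$, so $U_1(\cdot+h)\ge e^hU_2$. As $U_1'/U_1\le1+\sqrt r$, we obtain $U_1(\cdot+h')\ge U_2$ for $h'=h\sqrt r/(1+\sqrt r)$. Iteration yields $U_1\ge U_2$. By symmetry, $U_1=U_2$. \qed
\end{proof}

We keep the setting of Section \ref{S4}, but from now on $\xi$ and $S$ are given by (\ref{pr}) with $\varrho=\rho$ and $P=V+\phi$.

\medskip\noindent\underline{Step 1: the two ends.}
The functions $p$ and $p'$ are uniformly bounded, and $a+d\to\infty$ by (\ref{zL}). By (\ref{W}), $V(d+\cdot)\to0$ locally uniformly. So $\phi(d+\cdot)$ converges to the translate of $\Phi$ that equals $\eta$ at $0$. In other words,
$$\phi(D+\cdot)\to\Phi\quad\mbox{in }C^1_{loc},\qquad\mbox{where }D=d+\mbox{const}.$$

By (\ref{norm}), along a subsequence $b\phi\to U\in\U$ in $C^1_{loc}$. Lemma \ref{LA}(d) gives $\theta\to\Theta=\T_2U$ and $W\to W_\Theta$ uniformly. Also $\phi(\cdot-a)\to0$ locally uniformly, by Lemma \ref{prof}. Thus any limit $\rho_0$ of $\rho(\cdot-a)$ solves $\rho_0'=W_\Theta-\rho_0^2$. By Lemma \ref{prof} and (\ref{start}), $\rho_0\ge\sqrt r/2$ near $-\infty$. Hence $\rho_0=z_\Theta'/z_\Theta$. For fixed $T\ge0$, we conclude that
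\begin{equation}\label{ends}
\xi(T-a)\to\frac{z_\Theta(T)}{z_\Theta'(T)},\qquad\ell-\xi(D-T)\to-\frac{w_0(-T)}{w_0'(-T)}.
\end{equation}

\medskip\noindent\underline{Step 2: the phase.}
Since $\xi'\le1$, (\ref{ends}) with $T=0$ gives
$$S\le\min\{\xi,\ell-\xi\}\le\min\{t+a,\,D-t\}+C\quad\mbox{on }[-a,D].$$
Let $J_T=[T-a,D-T]$. From (\ref{mom}), (\ref{W}) and $\phi(t)\le Ce^{(t-D)/8}$ we get
\begin{equation}\label{small}
\int_{J_T}(V+\phi)(S+S^2)\le\varepsilon(T),
\end{equation}
where $\varepsilon(T)$ denotes quantities that are independent of the index and tend to $0$ as $T\to\infty$. By (\ref{pr}), the increment of $\xi$ over $J_T$ differs from $a+D-2T$ by at most $\varepsilon(T)$. Combining this with (\ref{zs})--(\ref{ends}) and letting $T\to\infty$, we obtain
\begin{equation}\label{ell}
\ell=a+D-\sigma[\Theta]+o(1).
\end{equation}

\medskip\noindent\underline{Step 3: the amplitude.}
Let $w=be^{-ct/2}\phi$ and $R=w/S=\sqrt{w'^2+\omega^2w^2}$. Then
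$$|R'/R|=(V+\phi)|\rho|S^2\le(V+\phi)S .$$
By Step 1, $R(D-T)=be^{-cD/2}(|w_0'(-T)|+o(1))$. By (\ref{ell}), $(2-c)D=O(\omega^2\ell)\to0$. Hence (\ref{w0}) and (\ref{small}) give
\begin{equation}\label{amp}
|\ln R(t)-\ln(Ab)+D|\le\varepsilon(T)+o(1),\qquad t\in J_T .
\end{equation}

\medskip\noindent\underline{Step 4: the three regimes.}

(i) For fixed $b$, the number $d$ is bounded, by (\ref{norm}) and Lemma \ref{prof}. We may assume $D\to D_0$. Then $U=b\Phi(\cdot-D_0)$, so $\sigma[\Theta]=\sigma[\T_2(b\Phi)]+D_0$. Now (\ref{ell}) is the required formula.

(ii) If $a=0$, then $U'/U=1+z_\Theta'/z_\Theta$. Thus $U=\lambda e^tz_\Theta$ for some $\lambda>0$, and $\Theta_*=\Theta(\cdot-\ln\lambda)$ solves $\Theta_*=\T_2(e^tz_{\Theta_*})$. By Lemma \ref{uniq}, it is the only solution. Since $R(T)\to\lambda z_\Theta'(T)$, (\ref{amp}) gives $D=\ln(Ab)-\ln\lambda+o(1)$. Substitute this and $\sigma[\Theta]=\sigma[\Theta_*]-\ln\lambda$ into (\ref{ell}) to get $\ell=\ln b+\ell_0+o(1)$. The expansion of $c_*$ follows from $c_*=2\sqrt{1-\pi^2/\ell^2}$.

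(iii) Here $b\phi(0)=\beta$, and $D\to\infty$ because $p\le\mu$. By Step 2, on bounded sets we have $\xi=a+O(1)$ and $\ell-\xi=D+O(1)$. So $S\to\infty$ and $\rho\to0$ on such sets. Hence $U=\beta e^t$ and $\sigma[\Theta]=\sigma[\T_2(e^t)]-\ln\beta$. As $R(0)=\beta/S(0)$, (\ref{amp}) gives
$$D=\ln(Ab)+\ln S(0)-\ln\beta+o(1).$$
Since $1\le S(0)\le D+C$, this implies $D\sim\ln b$. Finally,
$$S(0)=H(\xi(0),\ell-\xi(0)),\qquad H(x_1,x_2):=\frac{x_1+x_2}{\pi}\sin\frac{\pi x_1}{x_1+x_2}.$$
The function $H$ is homogeneous of degree one and increasing in each variable. Therefore $S(0)\sim H(a,\ln b)=\pi^{-1}L\sin(\pi a/L)$, and (\ref{ell}) yields (iii).

\medskip\noindent\underline{Step 5: necessity of (\ref{mom}).}
Drop assumption (\ref{mom}), fix $b$, and suppose that $\ell=a+O(1)$ along a sequence $a\to\infty$. Since $d$ is bounded, $\zeta=\ell+O(1)$. Return to the variables $\xi,S$ of Section \ref{S4}(b). The integral in (\ref{ph}) is bounded, so $\xi(t)=t+O(1)$ uniformly, and $\liminf S(t)\ge t-C$ for each $t\ge0$. Also $F_c\uparrow F$ as $c\uparrow2$. By (\ref{W}), $\liminf W(t)\ge rF(3t/2)/2$ for large $t$. Fatou's lemma, applied to the same integral, now gives (\ref{mom}). \qed

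\section*{Appendix}
For bounded $U$, the solvability of (\ref{bvp}) and its monotonicity in $U$ were shown in the Appendix of \cite{HKNTT}. We need unbounded $U$ and some estimates.

\begin{lem}\label{LA}
For $c>0$ and $U\in\U$, problem (\ref{bvp}) has a unique solution $\theta=\T_cU$, and $\theta'<0$. Put $\psi=1-\theta$ and $I(t)=\int_{-\infty}^tU$.
\begin{itemize}
\item[(a)] If $\vartheta''-c\vartheta'\ge U\vartheta$, $\vartheta(-\infty)\le1$ and $\vartheta(+\infty)\le0$, then $\vartheta\le\theta$. In particular, $\T_cU$ is non-increasing in $U$ and non-decreasing in $c$.
\item[(b)] If $k>0$ and $k^2+ck\le U(0)$, then $\theta(t)\le e^{-kt}$.
\item[(c)] We have $\psi'\le c\psi$ and, for $t\le t_1$,
$$\frac{I(t)}{c+I(t)}\le\psi(t)\le\frac{I(t_1)}c+e^{c(t-t_1)}.$$
\item[(d)] Let $c_n\to c$, and let $U_n\in\U$ converge to $U$ locally uniformly, with $\sup_n\int_{-\infty}^tU_n\to0$ as $t\to-\infty$. Then $\theta_n=\T_{c_n}U_n\to\theta$ and $K\star_{c_n}\theta_n\to K\star_c\theta$ uniformly on $\R$.
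\end{itemize}
\end{lem}
\begin{proof}
The equation reads $(e^{-ct}\theta')'=e^{-ct}U\theta$. A solution with $\theta(n)=0>\theta'(n)$ is therefore positive and decreasing on $(-\infty,n)$. Normalise it by $\theta(0)-\theta'(0)=1$ and let $n\to\infty$ along a subsequence. The limit is a solution with $\theta>0>\theta'$ on $\R$.

The function $g=-\theta'/\theta>0$ satisfies $g'\ge cg-U$. Hence $c\int_{-\infty}^0g\le g(0)+I(0)$, so $\theta(-\infty)$ is finite. Rescale $\theta$ so that $\theta(-\infty)=1$. Integration of the equation gives
$$
\theta(t)I(t)\le\int_{-\infty}^tU\theta=c\psi(t)-\psi'(t)\le I(t).
$$
The left inequality yields $\psi'\le c\psi$ and the lower bound in (c), hence $\theta(+\infty)=0$. Multiplying the right inequality by $e^{-ct}$ and integrating over $[t,t_1]$, we obtain the upper bound in (c).

Uniqueness, (a) and (b) follow from the maximum principle, applied on $[0,\infty)$ in case (b).

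In (d), the functions $\theta_n$ are bounded in $C^2_{loc}$. By (c), they approach their limits at $\pm\infty$ uniformly in $n$. So every subsequence has a further subsequence converging uniformly to a solution of (\ref{bvp}), which must be $\theta$. The last assertion follows from the uniform continuity of $\theta$ and dominated convergence. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDL} R.D. Benguria, M.C. Depassier, M. Loss, Rigorous results for the speed of Kolmogorov-Petrovskii-Piscounov fronts with a cutoff, arXiv:1010.3044.

\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat., 22 (1991), 1--37.

\bibitem{Br} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, Mem. Amer. Math. Soc., 44 (1983), no. 285.

\bibitem{BD} E. Brunet, B. Derrida, Shift in the velocity of a front due to a cutoff, Phys. Rev. E, 56 (1997), 2597--2604.

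\bibitem{CD} Y. Chen, M.C. Dallaston, Wavespeed selection and interstitial gap formation in an acid-mediated cancer invasion model, arXiv:2411.12232.

\bibitem{DPK} F. Dumortier, N. Popovi\'c, T.J. Kaper, The critical wave speed for the Fisher-Kolmogorov-Petrowskii-Piscounov equation with cut-off, Nonlinearity, 20 (2007), 855--877.

\bibitem{HKNT} K. Has\'ik, J. Kopfov\'a, P. N\'ab\v{e}lkov\'a, S. Trofimchuk, Bistable wavefronts in the delayed Belousov-Zhabotinsky reaction, arXiv:2305.07823.

\bibitem{HKNTT} K. Has\'ik, J. Kopfov\'a, P. N\'ab\v{e}lkov\'a, O. Trofymchuk, S. Trofimchuk, Two reasons for the appearance of pushed wavefronts in the Belousov-Zhabotinsky system with spatiotemporal interaction, arXiv:2206.03613.

\bibitem{Ka} Ya.I. Kanel, Existence of a traveling-wave type solutions for the Belousov-Zhabotinskii system of equations II, Sib. Math. J., 32 (1991), 390--400.

\bibitem{MO} M. Ma, C. Ou, Linear and nonlinear speed selection for mono-stable wave propagations, SIAM J. Math. Anal., 51 (2019), 321--345.

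\bibitem{Mur} J.D. Murray, On traveling wave solutions in a model for Belousov-Zhabotinskii reaction, J. Theor. Biol., 56 (1976), 329--353.

\bibitem{TPTa} E. Trofimchuk, M. Pinto, S. Trofimchuk, Traveling waves for a model of the Belousov-Zhabotinsky reaction, J. Differential Equations, 254 (2013), 3690--3714.

\bibitem{TPTb} E. Trofimchuk, M. Pinto, S. Trofimchuk, On the minimal speed of front propagation in a model of the Belousov-Zhabotinsky reaction, Discrete Contin. Dyn. Syst. B, 19 (2014), 1769--1781.

\bibitem{W} H.F. Weinberger, Long-time behavior of a class of biological models, SIAM J. Math. Anal., 13 (1982), 353--396.

\bibitem{WXZ} C.-H. Wu, D. Xiao, M. Zhou, Linear vs. nonlinear speed selection of the front propagation into unstable states, arXiv:2207.03371.

\bibitem{YO} Y. Yue, C. Ou, Travelling wavefronts for the Belousov-Zhabotinsky system with non-local delayed interaction, European J. Appl. Math. (2024), doi:10.1017/S0956792524000366.

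\end{thebibliography}
\end{document}
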